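\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\scG}{\mathscr G}
\newcommand{\E}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\lnorm}[1]{\Vert #1\Vert_{\rm loc}}

\begin{document}

\title[Persistence of gaps for interacting fermions: a short proof]{A short proof of the persistence of exponential decay and spectral gaps for interacting fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weak interaction does not close the spectral gap of a system of free lattice fermions, whatever the size of the lattice. We give a short proof of this fact in the general form due to De Roeck and Salmhofer, where the interaction need only be summable and need not be self-adjoint. A single Gaussian interpolation yields a closed linear equation for the correlation functions, and this equation is a contraction in a weighted supremum norm. No tree expansion, quasi-adiabatic flow or continuation in the coupling constant is used.
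\end{abstract}

\maketitle

\section{Introduction}

We study lattice fermions with Hamiltonian $H=H_0+V$, where $H_0$ is quadratic and gapped, and the interaction $V$ is small per lattice site. De Roeck and Salmhofer \cite{DS} proved that $H$ is then gapped uniformly in the volume, even if $V$ is not self-adjoint. Our aim is a short proof of their theorem. A concrete case to keep in mind is
\[
H_0=\sum_{x,y}h(x,y)\,c^+_xc^-_y,\qquad V=g\sum_{x,y}v(x,y)\,n_xn_y
\]
on the torus $(\bZ/L\bZ)^d$ with graph distance $|x-y|$. Here $n_x=c_x^+c_x^-$, $g\in\bC$, and the chemical potential is included in $h$. For this model the result is as follows.

\begin{theorem}\label{thm:example}
Suppose that
\begin{enumerate}
\item the matrix $h$ is Hermitian and has no spectrum in $(-\rho,\rho)$, where $\rho>0$;
\item $|h(x,y)|$ and $|v(x,y)|$ are at most $K_0\E^{-\eta_0|x-y|}$, where $\eta_0>0$.
\end{enumerate}
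There are $g_0,K>0$, depending only on $d,\rho,K_0,\eta_0$, such that for $|g|\le g_0$ the operator $H$ has an algebraically simple eigenvalue $E_0$, and all its other eigenvalues $E$ satisfy
\[
\Re E-\Re E_0\ \ge\ \rho-K|g|^{2/(d+2)}>0 .
\]
\end{theorem}

The error term is slightly smaller than the one in \cite{DS}, where the exponent is $1/(n+1)$ with $n$ the least integer above $d/2$. The main result, Theorem~\ref{thm:gap}, holds on any finite set of sites and for even interactions with terms of any degree. It follows from Theorem~\ref{thm:decay}, on the decay of correlations in imaginary time. Both are proved under a weaker smallness condition than in \cite{DS}; see Section~\ref{sec:compare}.

Two routes to results of this kind are in use. Hastings \cite{H} and Koma \cite{K} treat self-adjoint, rapidly decaying interactions by making the free Hamiltonian frustration-free and applying the quasi-adiabatic flow. The other route is convergent perturbation theory, taken in \cite{GMP,DS} and recently in \cite[Appendix B]{YCL}. In \cite{DS} it consists of a Grassmann representation obtained from a Trotter limit, the tree--determinant formula of \cite{SW}, the determinant bound of \cite{PS}, a summation over trees by Cayley's formula, and a continuity argument in the coupling constant to extract the gap. Recent convergence proofs, such as \cite{Chen,OS}, also sum over trees.

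Our argument is related to the second route, but it never bounds the connected terms of a given order. We interpolate once, so as to decouple an observable from the interaction. This expresses each correlation function through the free one and through other correlation functions, multiplied by one factor of $V$. If the observables are allowed to contain independent copies of the free field, the resulting system of equations is closed. In a suitable weighted supremum norm, one elementary integral shows that it is a contraction. This gives both the non-vanishing of the partition function and the exponential decay. The gap is then read off from a single correlation function.

Several ingredients are known. The interpolation is the Grassmann form of the Gaussian covariance identity used in Stein's method \cite{NP}. It is also the elementary step which, when iterated, generates the tree formulas of \cite{Br,AR,SW}. Bounding free expectations by H\"older's inequality for traces is due to Bru and de Siqueira Pedra \cite{BP}. Solving a linear equation for all correlations at once goes back to the Kirkwood--Salsburg method \cite{Ru}. For fermions, the closest precursor is the work of Feldman, Kn\"orrer and Trubowitz \cite{FKT}, who invert an operator obtained by integration by parts; their operator contains all orders of the interaction and is estimated on Wick-ordered kernels. Fixed-point arguments also replace expansions in Grassmann stochastic analysis \cite{ABDG,DFG}. What we add is the class of observables and the weight for which the first-order equation closes and contracts, and the direct passage from positive temperature to the gap.

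Section~\ref{sec:setup} states the results and derives the gap from the decay, which is proved in Section~\ref{sec:proof}. Appendix~\ref{app:pf} contains the H\"older bound, and Appendix~\ref{app:decay} verifies the hypothesis for the model above. Apart from linear algebra and Duhamel's formula, we use only Wick's theorem and H\"older's inequality.

\section{Setup and main result}\label{sec:setup}

\subsection{Operators and their normal-ordered form}
Let $\Lambda$ be a finite nonempty set, and let $c_x^\pm$, $x\in\Lambda$, be the creation and annihilation operators on the fermionic Fock space over $\ell^2(\Lambda)$, which has dimension $2^{|\Lambda|}$. Put $I=\Lambda\times\{+,-\}$ and $c_{(x,\pm)}=c_x^\pm$. Fix a total order on $I$ in which all indices $(x,+)$ come first. For $X\subset I$ let $c_X$ be the product of the $c_i$, $i\in X$, in this order. Every operator on Fock space has a unique expansion
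\[
A=\sum_{X\subset I}A_X\,c_X,\qquad A_X\in\bC .
\]
We call $A$ even if $A_X=0$ whenever $|X|$ is odd.

\subsection{The Hamiltonian}
Let $h$ be a Hermitian matrix indexed by $\Lambda$, and
\[
H=H_0+V,\qquad H_0=\sum_{x,y\in\Lambda}h(x,y)\,c_x^+c_y^- .
\]
As in \cite{DS}, $V$ is even. It need not be self-adjoint or conserve the particle number.

\subsection{Norms}
We use a global norm and a local seminorm,
\[
\tnorm{A}=\sum_{X}2^{|X|}|A_X|,\qquad
\lnorm{A}=\max_{i\in I}\sum_{X\ni i}2^{|X|-1}|A_X| .
\]
For an extensive interaction with summable terms, $\lnorm V$ is bounded uniformly in $|\Lambda|$.

\subsection{The truncated correlation function}
For $\beta>0$ let $Z=\tr\E^{-\beta H}$ and $Z_0=\tr\E^{-\beta H_0}$. If $Z\ne0$, put $\langle A\rangle_H=Z^{-1}\tr(\E^{-\beta H}A)$ and, for $\tau\in[0,\beta]$,
\[
\langle A(\tau);B\rangle_H=Z^{-1}\tr\big(\E^{-(\beta-\tau)H}A\,\E^{-\tau H}B\big)-\langle A\rangle_H\langle B\rangle_H .
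\]

\subsection{Exponential decay}
Let $|t|_\beta$ be the distance from $t$ to $\beta\bZ$. The free covariance is the Hermitian matrix
\[
C(t)=\E^{-th}\,(1+\E^{-\beta h})^{-1},\qquad t\in[0,\beta].
\]
For $\rho\ge0$ put $\varphi_x(t)=\E^{\rho|t|_\beta}\sum_y|C(t)_{xy}|$ and
\[
\alpha_\rho=\max_x\int_0^\beta\varphi_x(t)\,\dd t,\qquad
\gamma_\rho=\max_x\max_{0\le t\le\beta}\varphi_x(t).
\]
The second constant is controlled by the first:
\begin{equation}\label{eq:gamma}
\gamma_\rho\le\kappa\,\alpha_\rho,\qquad \kappa=\beta^{-1}+\rho+\max_x\sum_y|h(x,y)| .
\end{equation}
Indeed, $C'=-Ch$ shows that the Lipschitz function $\varphi_x$ obeys $|\varphi_x'|\le(\kappa-\beta^{-1})\varphi_x$ almost everywhere, and its maximum is at most its mean plus its total variation.

\begin{theorem}\label{thm:decay}
Let $\rho\ge0$ and $q=\alpha_\rho\lnorm V<1$. Then $Z\neq0$, so the truncated correlations are analytic in $V$ on this domain. For all operators $A,B$ and all $\tau\in[0,\beta]$,
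\begin{align}
\big|\langle A(\tau);B\rangle_H\big|&\le\frac{\gamma_\rho}{1-q}\,\tnorm A\,\lnorm B\,\E^{-\rho|\tau|_\beta},\label{eq:decay1}\\
\big|\langle A(\tau);B\rangle_H-\langle A(\tau);B\rangle_{H_0}\big|&\le\frac{2q\gamma_\rho}{1-q}\,\tnorm A\,\lnorm B\,\E^{-\rho|\tau|_\beta}.\label{eq:decay2}
\end{align}
The same bounds hold with $\lnorm A\,\tnorm B$ in place of $\tnorm A\,\lnorm B$.
\end{theorem}

\subsection{Persistence of the gap}
List the eigenvalues of $H$ with algebraic multiplicity, so that $\Re E_0\le\Re E_1\le\cdots$.

\begin{theorem}\label{thm:gap}
Let $\rho>0$. Suppose that $\alpha_\rho\le\alpha$ for all large $\beta$, and that $\alpha\lnorm V<1$. Then $E_0$ is a simple eigenvalue and $\Re E_1-\Re E_0\ge\rho$.
\end{theorem}

In particular, if the hypothesis holds for a family of lattices, the gap is uniform in that family.

\begin{proof}
By Schur's theorem there is an orthonormal basis $f_0,f_1,\dots$ in which $H$ is upper triangular with diagonal $E_0,E_1,\dots$. Take $A=|f_0\rangle\langle f_1|$ and $B=|f_1\rangle\langle f_0|$. By triangularity, $\langle A\rangle_H=0$ and
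\[
\tr\big(\E^{-\beta H/2}A\,\E^{-\beta H/2}B\big)=\E^{-\beta(E_0+E_1)/2}.
\]
Since $|Z|\le2^{|\Lambda|}\E^{-\beta\Re E_0}$, the bounds \eqref{eq:decay1} and \eqref{eq:gamma} give
\[
2^{-|\Lambda|}\,\E^{-\beta\Re(E_1-E_0)/2}\le\big|\langle A(\beta/2);B\rangle_H\big|\le{\rm const}\cdot\E^{-\beta\rho/2}
\]
for large $\beta$, with a constant independent of $\beta$. Letting $\beta\to\infty$ yields $\Re(E_1-E_0)\ge\rho$. As eigenvalues were listed with multiplicity, $E_0$ is simple.
\end{proof}

\subsection{Comparison with the original formulation}\label{sec:compare}
In \cite{DS}, operators are described by antisymmetric kernels $a_{\bar m,m}$ with $\bar m$ creation and $m$ annihilation arguments. The local norm used there is
\[
\Vert A\Vert_b=\sum_{\bar m,m}\frac{b^{\bar m+m}}{\bar m!\,m!}\,|a_{\bar m,m}|_{1,\infty},
\]
where $|\cdot|_{1,\infty}$ is the largest $\ell^1$ sum with one argument held fixed. The global norm $\tnorm A_b$ uses the full $\ell^1$ sum, so our $\tnorm A$ equals $\tnorm A_2$. The sum of $|A_X|$ over the sets $X\ni i$ of type $(\bar m,m)$ is at most $\frac{\bar m+m}{\bar m!\,m!}|a_{\bar m,m}|_{1,\infty}$. Since $n2^{n-1}\le\min(3^n/2,\,4^n/4)$, it follows that
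\[
\lnorm A\le\min\big(\tfrac12\Vert A\Vert_3,\ \tfrac14\Vert A\Vert_4\big).
\]
The decay constant $\alpha^{\rm DS}$ of \cite{DS} is an integral over two periods, so $\alpha^{\rm DS}=2\alpha_\rho$. Hence the hypothesis $\alpha^{\rm DS}\Vert V\Vert_3<1$ of \cite{DS} implies $q<\frac14$, and its variant $\frac14\alpha^{\rm DS}\Vert V\Vert_4<1$ implies $q<\frac12$. Thus Theorem~\ref{thm:gap} contains the gap theorem \cite[Theorem 3]{DS}.

By \eqref{eq:gamma}, Theorem~\ref{thm:decay} gives all the inequalities of \cite[Theorem 2]{DS} with the right sides multiplied by $\kappa$. Some factor with the dimension of an energy is necessary. If we multiply $H$ and $\rho$ by $a>0$ and divide $\beta$ and $\tau$ by $a$, then the correlations, $q$ and $\rho|\tau|_\beta$ are unchanged, while $\alpha_\rho$ is divided by $a$. So the prefactor cannot be proportional to $\alpha_\rho$ alone, as it is in the arXiv text of \cite{DS}. This correction has no bearing on the gap theorem.

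Finally, \cite{DS} allows other metrics on the time circle. The proof of Theorem~\ref{thm:decay} works for any continuous metric, with $\alpha_\rho$ and $\gamma_\rho$ defined as the best constants in \eqref{eq:Gbounds} below.

\section{Proof of Theorem \ref{thm:decay}}\label{sec:proof}

\subsection{Free fields and replicas}
For $\xi=(t,i)\in[0,\beta)\times I$ let $c_\xi=\E^{tH_0}c_i\,\E^{-tH_0}$. Call a list of such points \emph{chronological} if the times do not increase and points with equal times follow the order of $I$. Let $G$ be the antisymmetric kernel with $G(\xi,\zeta)=\langle c_\xi c_\zeta\rangle_{H_0}$ for chronological pairs. It vanishes when the two signs agree, and
\[
G\big((t,x,-),(t',y,+)\big)=
\begin{cases}C(t-t')_{xy},&t>t',\\ -C(\beta+t-t')_{xy},&t\le t'.\end{cases}
\]
Put $S(\xi,t')=\sum_{j\in I}|G(\xi,(t',j))|$. Since $C(t)$ is Hermitian, for every $\xi=(t,i)$ we have
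\begin{equation}\label{eq:Gbounds}
\int_0^\beta S(\xi,t')\,\E^{\rho|t-t'|_\beta}\,\dd t'\le\alpha_\rho,\qquad
S(\xi,t')\,\E^{\rho|t-t'|_\beta}\le\gamma_\rho .
\end{equation}

A \emph{replica vector} is a real sequence $w=(w^0,w^1,\dots)$ with finitely many nonzero entries, Euclidean length $1$, and $w^0\ge0$. It describes a linear combination of independent copies of the free field. Only the copy $e=(1,0,0,\dots)$ will interact.

Let $\scG$ be the Grassmann algebra with one generator $\psi_\xi(w)$ for each point $\xi$ and each replica vector $w$. The letter $F$ always denotes a monomial,
\[
F=\psi_{\xi_1}(w_1)\cdots\psi_{\xi_n}(w_n),\qquad \xi_k=(t_k,i_k),\quad u_k=w_k^0\in[0,1].
\]
The free expectation is the linear functional on $\scG$ given by
\[
\bE(F)=\Pf\big(G(\xi_k,\xi_l)\;w_k\cdot w_l\big)_{k,l=1}^n ,
\]
with value $0$ for odd $n$ and $1$ for $n=0$. It is well defined because the Pfaffian is alternating in the labels. Appendix~\ref{app:pf} gives the short proof of the following bound.

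\begin{lemma}\label{lem:pf}
$|\bE(F)|\le1$ for every monomial $F$.
\end{lemma}

Let $\psi_X[t]$ be the ordered product of the $\psi_{(t,i)}(e)$, $i\in X$, and for an operator $A$ put $A[t]=\sum_XA_X\psi_X[t]$. Since $V$ is even, $V[t]$ is central in $\scG$. Define the linear functionals
\[
\ell(F)=\sum_{p\ge0}\frac{(-1)^p}{p!}\int_{[0,\beta)^p}\bE\big(F\,V[\tau_1]\cdots V[\tau_p]\big)\,\dd\tau_1\cdots\dd\tau_p,
\qquad \ell_B(F)=\ell\big(F\,B[0]\big).
\]
By Lemma~\ref{lem:pf} the series converges absolutely, and for all monomials $F$
\begin{equation}\label{eq:apriori}
|\ell_B(F)|\le\tnorm B\,\E^{\beta\tnorm V}.
\end{equation}
This crude bound will serve only to show that certain suprema are finite. For $0<\tau<\beta$,
\begin{equation}\label{eq:dyson}
\ell_B\big(A[\tau]\big)=Z_0^{-1}\tr\big(\E^{-(\beta-\tau)H}A\,\E^{-\tau H}B\big).
\end{equation}
To see this, expand both exponentials by Duhamel's formula. The term of order $p$ is $(-1)^p$ times an integral, over $\beta>\tau_1>\dots>\tau_p>0$, of free expectations of chronological products. Wick's theorem identifies the integrand with $\bE(A[\tau]B[0]V[\tau_1]\cdots V[\tau_p])$, because the $V[\tau_j]$ are central. For the same reason the simplex may be replaced by $1/p!$ times the cube. In particular, $z:=\ell(1)=Z/Z_0$.

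\subsection{The interpolation formula}
For $s\in[0,1]$ and a replica vector $w$, let
\[
w(s)=\big(sw^0,\ \sqrt{1-s^2}\,w^0,\ w^1,\ w^2,\dots\big).
\]
This map preserves scalar products between replica vectors, while $w(s)\cdot e=sw^0$. Let $F_s$ be $F$ with each $w_k$ replaced by $w_k(s)$, and let $F_s^k$ be $F_s$ with the $k$th factor omitted.

Let $\scG_e$ be the subalgebra generated by the $\psi_\zeta(e)$, and let $D_\xi$ be the antiderivation of $\scG_e$ with $D_\xi\psi_\zeta(e)=G(\xi,\zeta)$. For $Q\in\scG_e$ and a functional $\lambda$, put
\[
R_\lambda(F,Q)=\sum_{k=1}^n(-1)^{n-k}\,u_k\int_0^1\lambda\big(F_s^k\,D_{\xi_k}Q\big)\,\dd s .
\]
Here and below $\lambda$ is a linear combination of $\bE$ and functionals $\ell_B$, so all integrands are bounded and measurable.

\begin{lemma}\label{lem:interp}
For every monomial $F$, every $Q\in\scG_e$ and every operator $B$,
\begin{align}
\bE(FQ)&=\bE(F)\,\bE(Q)+R_{\bE}(F,Q),\label{eq:cov}\\
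\ell_B(F)&=\bE(F)\,\ell_B(1)+R_\ell\big(F,B[0]\big)-\int_0^\beta R_{\ell_B}\big(F,V[t]\big)\,\dd t .\label{eq:closed}
\end{align}
\end{lemma}

\begin{proof}
By linearity we may take $Q=\psi_{\zeta_1}(e)\cdots\psi_{\zeta_m}(e)$. In the Pfaffian $\bE(F_sQ)$, the only entries above the diagonal that depend on $s$ are those at the positions $(k,n+j)$, and they equal $s\,u_kG(\xi_k,\zeta_j)$. So the Pfaffian is $\bE(FQ)$ at $s=1$ and $\bE(F)\bE(Q)$ at $s=0$. Its derivative with respect to the entry $(k,n+j)$ is $(-1)^{n-k}(-1)^{j-1}$ times the Pfaffian with these two labels removed. Summing over $j$ produces $D_{\xi_k}Q$, so
\[
\frac{\dd}{\dd s}\,\bE(F_sQ)=\sum_k(-1)^{n-k}u_k\,\bE\big(F^k_s\,D_{\xi_k}Q\big).
\]
This proves \eqref{eq:cov}. Now take $Q=V[\tau_1]\cdots V[\tau_p]\,B[0]$. Since $V$ is even,
\[
D_\xi Q=\big(D_\xi B[0]\big)\prod_jV[\tau_j]+\sum_j\big(D_\xi V[\tau_j]\big)B[0]\prod_{j'\ne j}V[\tau_{j'}].
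\]
Insert this in \eqref{eq:cov}, multiply by $(-1)^p/p!$, integrate and sum over $p$. Everything converges absolutely by Lemma~\ref{lem:pf}, and the result is \eqref{eq:closed}.
\end{proof}

\subsection{The contraction estimate}
Give each monomial a weight and a distance from time $0$,
\[
W(F)=\prod_{k=1}^n(1+u_k),\qquad \delta(F)=\min_k|t_k|_\beta ,
\]
with $W(1)=1$ and $\delta(1)=\max_t|t|_\beta$. For $r\in\{0,\rho\}$ define
\[
N_r(\lambda)=\sup_F\,\frac{|\lambda(F)|\,\E^{r\delta(F)}}{W(F)} .
\]
This is finite by Lemma~\ref{lem:pf} and \eqref{eq:apriori}, since $W\ge1$ and $\delta$ is bounded. The sum over $k$ in $R_\lambda$ has arbitrarily many terms. The weight is chosen so that the integral over $s$ compensates for this:
\begin{equation}\label{eq:key}
\int_0^1\sum_ku_k\prod_{l\ne k}(1+su_l)\,\dd s=\int_0^1\frac{\dd}{\dd s}\prod_l(1+su_l)\,\dd s=W(F)-1 .
\end{equation}

\begin{lemma}\label{lem:contr}
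For $r\in\{0,\rho\}$ and every monomial $F$,
\begin{align}
\int_0^\beta\big|R_\lambda(F,V[t])\big|\,\dd t&\le q\,N_r(\lambda)\,\big(W(F)-1\big)\,\E^{-r\delta(F)},\label{eq:RV}\\
\big|R_\lambda(F,B[0])\big|&\le\gamma_\rho\lnorm B\,N_0(\lambda)\,W(F)\,\E^{-\rho\delta(F)}.\label{eq:RB}
\end{align}
\end{lemma}

\begin{proof}
For any operator $B$,
\[
D_{\xi_k}B[t]=\sum_{j\in I}G\big(\xi_k,(t,j)\big)\sum_{X\ni j}\pm B_X\,\psi_{X\setminus\{j\}}[t].
\]
The monomial $F^k_s\,\psi_{X\setminus\{j\}}[t]$ has weight $2^{|X|-1}\prod_{l\neq k}(1+su_l)$. By the triangle inequality, its distance from time $0$ is at least $\delta(F)-|t_k-t|_\beta$. Therefore
\[
\big|\lambda\big(F_s^k\,D_{\xi_k}B[t]\big)\big|\le N_r(\lambda)\,\lnorm B\;S(\xi_k,t)\,\E^{r|t_k-t|_\beta}\;\E^{-r\delta(F)}\prod_{l\ne k}(1+su_l).
\]
For \eqref{eq:RV}, take $B=V$ and integrate over $t$ using \eqref{eq:Gbounds}. For \eqref{eq:RB}, take $r=0$ and $t=0$, and note that $S(\xi_k,0)\le\gamma_\rho\E^{-\rho\delta(F)}$ by \eqref{eq:Gbounds}. In both cases the remaining sum and integral are given by \eqref{eq:key}.
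\end{proof}

\subsection{Proof of exponential decay}
First take $B=1$ in \eqref{eq:closed}, so that $\ell_B=\ell$ and $R_\ell(F,B[0])=0$. By Lemma~\ref{lem:pf} and \eqref{eq:RV},
\[
|\ell(F)|\le|z|+qN_0(\ell)\big(W(F)-1\big)\le\max\{|z|,\,qN_0(\ell)\}\,W(F).
\]
Since $q<1$ and $N_0(\ell)$ is finite, it follows that $N_0(\ell)\le|z|$. The functional $\ell$ is not zero, as \eqref{eq:dyson} with $A=1$ and $B=\E^{\beta H}$ shows. Hence $Z=zZ_0\ne0$, and the correlations, being quotients of entire functions of $V$, are analytic. The normalized functional $\omega=\ell/z$ satisfies
\begin{equation}\label{eq:omega}
N_0(\omega)\le1,\qquad N_0(\omega-\bE)\le q ,
\end{equation}
where the second bound follows from the first by \eqref{eq:closed} with $B=1$ and \eqref{eq:RV}.

Next let $B$ be arbitrary. Adding a constant to $B$ changes neither $\lnorm B$ nor the truncated correlations, so assume $\langle B\rangle_H=0$. Then $\omega_B=\ell_B/z$ has $\omega_B(1)=0$, and \eqref{eq:closed} becomes
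\begin{equation}\label{eq:omegaB}
\omega_B(F)=R_\omega\big(F,B[0]\big)-\int_0^\beta R_{\omega_B}\big(F,V[t]\big)\,\dd t .
\end{equation}
Lemma~\ref{lem:contr} and \eqref{eq:omega} give $N_\rho(\omega_B)\le\gamma_\rho\lnorm B+qN_\rho(\omega_B)$. As $N_\rho(\omega_B)$ is finite,
\[
N_\rho(\omega_B)\le\frac{\gamma_\rho\lnorm B}{1-q}.
\]
The free counterpart of $\omega_B$ is $\omega_B^0(F)=\bE(FB[0])-\bE(F)\bE(B[0])$, which equals $R_\bE(F,B[0])$ by \eqref{eq:cov}. Subtracting it from \eqref{eq:omegaB} replaces $R_\omega$ by $R_{\omega-\bE}$. So, in the same way,
\[
N_\rho(\omega_B-\omega_B^0)\le q\gamma_\rho\lnorm B+qN_\rho(\omega_B)\le\frac{2q\gamma_\rho\lnorm B}{1-q}.
\]

Let $0<\tau<\beta$. By \eqref{eq:dyson}, $\omega_B(A[\tau])=\langle A(\tau);B\rangle_H$ and $\omega^0_B(A[\tau])=\langle A(\tau);B\rangle_{H_0}$. The monomial $\psi_X[\tau]$ has weight $2^{|X|}$ and distance at least $|\tau|_\beta$, so
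\[
|\lambda(A[\tau])|\le N_\rho(\lambda)\,\tnorm A\,\E^{-\rho|\tau|_\beta}.
\]
This proves \eqref{eq:decay1} and \eqref{eq:decay2}; the endpoints $\tau=0,\beta$ follow by continuity. The two norms may be exchanged because $\langle A(\tau);B\rangle_H=\langle B(\beta-\tau);A\rangle_H$, by cyclicity of the trace. \qed

\appendix

\section{Pfaffian bound}\label{app:pf}

We prove Lemma~\ref{lem:pf} by the method of \cite{BP}, which is very short in finite dimensions. It rests on two standard facts.
\begin{itemize}
\item Wick's theorem \cite{Ga}: in the Gibbs state of a quadratic Hamiltonian, the expectation of a product $a_1\cdots a_n$ of operators linear in the $c^\pm$ is the Pfaffian of the antisymmetric matrix with entries $\langle a_ka_l\rangle$ for $k<l$.
\item H\"older's inequality for Schatten norms \cite{Si}: $|\tr(T_1\cdots T_m)|\le\prod_j\Vert T_j\Vert_{p_j}$ if $p_j\in[1,\infty]$ and $\sum_j1/p_j=1$.
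\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:pf}]
Reordering the factors of $F$ changes at most the sign, so let $\xi_1,\dots,\xi_n$ be chronological, with $n\ge1$. Choose $M$ such that $w_k^\nu=0$ for all $k$ and all $\nu>M$. Take $M+1$ species of fermions $c_i^{(0)},\dots,c_i^{(M)}$. Let $\mathbf H$ be the sum of their Hamiltonians $H_0$, and $\mathbf Z=\tr\E^{-\beta\mathbf H}$. The operators $b_k=\sum_\nu w_k^\nu c_{i_k}^{(\nu)}$ satisfy $b_kb_k^*+b_k^*b_k=1$, so they have operator norm at most $1$. For $k<l$, the two-point function of $\E^{t_k\mathbf H}b_k\E^{-t_k\mathbf H}$ and $\E^{t_l\mathbf H}b_l\E^{-t_l\mathbf H}$ is $G(\xi_k,\xi_l)\,w_k\cdot w_l$. By Wick's theorem,
\[
\bE(F)=\mathbf Z^{-1}\tr\big(\E^{-s_1\mathbf H}b_1\,\E^{-s_2\mathbf H}b_2\cdots\E^{-s_n\mathbf H}b_n\big),
\]
where $s_1=\beta-t_1+t_n$ and $s_k=t_{k-1}-t_k$ for $k\geq2$. The $s_k$ are nonnegative and sum to $\beta$. Since $\mathbf H$ is self-adjoint, $\Vert\E^{-s_k\mathbf H}\Vert_{\beta/s_k}=\mathbf Z^{s_k/\beta}$. H\"older's inequality thus bounds the trace by $\mathbf Z$.
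\end{proof}

\section{Decay estimates and proof of Theorem \ref{thm:example}}\label{app:decay}

Let $\Lambda=(\bZ/L\bZ)^d$ and let $h$ be as in Theorem~\ref{thm:example}. We write $K,K_1,K_2$ for positive constants depending only on $d,\rho,K_0,\eta_0$.

\begin{lemma}\label{lem:alpha}
If $\beta\ge1/\rho$ and $0<\varepsilon<\rho$, then $\alpha_{\rho-\varepsilon}\le K_1\varepsilon^{-1-d/2}$.
\end{lemma}

\begin{proof}
We have $C(t)=f(h)$, where
\[
f(E)=\frac{\E^{-tE}}{1+\E^{-\beta E}}=\frac{\E^{(\beta-t)E}}{1+\E^{\beta E}} .
\]
The spectral theorem gives the operator norm bound $\Vert C(t)\Vert\le\E^{-\rho|t|_\beta}$.

For spatial decay we use the argument of Combes and Thomas \cite{CT}. The spectrum of $h$ lies in $[-K,-\rho]\cup[\rho,K]$. Let $\Gamma$ be the contour at distance $\rho/2$ from this set. The function $f$ is holomorphic off the imaginary axis, and $|f|\le(1-\E^{-1/2})^{-1}$ on $\Gamma$. Fix $x$ and let $U$ be multiplication by $\E^{\eta|x-\,\cdot\,|}$. By Schur's test,
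\[
\Vert U^{-1}hU-h\Vert\le\max_y\sum_{y'}|h(y,y')|\big(\E^{\eta|y-y'|}-1\big)\le\rho/4
\]
for some $\eta>0$ depending only on $d,\rho,K_0,\eta_0$. Hence $\Vert U^{-1}(E-h)^{-1}U\Vert\le4/\rho$ for $E\in\Gamma$, and Cauchy's formula gives $|C(t)_{xy}|\le K\E^{-\eta|x-y|}$.

Use this last bound for $|x-y|>2\rho|t|_\beta/\eta$. For the remaining $y$, use the Cauchy--Schwarz inequality and the bound on $\Vert C(t)\Vert$. Together they give
\[
\sum_y|C(t)_{xy}|\le K\,(1+|t|_\beta)^{d/2}\,\E^{-\rho|t|_\beta}.
\]
Thus $\alpha_{\rho-\varepsilon}\le2K\int_0^\infty(1+t)^{d/2}\E^{-\varepsilon t}\,\dd t\le K_1\varepsilon^{-1-d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Each $n_xn_y$ is, up to sign, a normal-ordered monomial of degree at most $4$, so $\lnorm V\le K_2|g|$. For $g\neq0$ put $\varepsilon=(2K_1K_2|g|)^{2/(d+2)}$, which is less than $\rho$ if $|g|$ is small. By Lemma~\ref{lem:alpha}, Theorem~\ref{thm:gap} applies with $\rho-\varepsilon$ in place of $\rho$ and $\alpha=K_1\varepsilon^{-1-d/2}$, since $\alpha\lnorm V\le\frac12$. For $g=0$, apply it with arbitrary $\varepsilon\in(0,\rho)$ and let $\varepsilon\to0$.
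\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A.~Abdesselam, V.~Rivasseau, \emph{Explicit fermionic tree expansions}, Lett. Math. Phys. \textbf{44} (1998), 77--88.

\bibitem{ABDG} S.~Albeverio, L.~Borasi, F.~C.~De Vecchi, M.~Gubinelli, \emph{Grassmannian stochastic analysis and the stochastic quantization of Euclidean fermions}, Probab. Theory Related Fields \textbf{183} (2022), 909--995.

\bibitem{BP} J.-B.~Bru, W.~de Siqueira Pedra, \emph{Universal bounds for large determinants from non-commutative H\"older inequalities in fermionic constructive quantum field theory}, arXiv:1705.11149.

\bibitem{Br} D.~C.~Brydges, \emph{A short course on cluster expansions}, in: Critical Phenomena, Random Systems, Gauge Theories (Les Houches 1984), North-Holland, 1986.

\bibitem{Chen} H.~Chen, C.~Rouz\'e, J.~Chen, J.~Jiang, S.~O.~Scalet, Y.~Zhan, G.~K.-L.~Chan, L.~Ying, Y.~Tong, \emph{Convergence of the cumulant expansion and polynomial-time algorithm for weakly interacting fermions}, arXiv:2512.12010.

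\bibitem{CT} J.-M.~Combes, L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Commun. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{DS} W.~De Roeck, M.~Salmhofer, \emph{Persistence of exponential decay and spectral gaps for interacting fermions}, Commun. Math. Phys. \textbf{365} (2019), 773--796; arXiv:1712.00977. Theorem numbers refer to the arXiv text.

\bibitem{DFG} F.~C.~De Vecchi, L.~Fresta, M.~Gubinelli, \emph{A stochastic analysis of subcritical Euclidean fermionic field theories}, Ann. Probab. \textbf{53} (2025), 906--966.

\bibitem{FKT} J.~Feldman, H.~Kn\"orrer, E.~Trubowitz, \emph{A representation for fermionic correlation functions}, Commun. Math. Phys. \textbf{195} (1998), 465--493.

\bibitem{Ga} M.~Gaudin, \emph{Une d\'emonstration simplifi\'ee du th\'eor\`eme de Wick en m\'ecanique statistique}, Nucl. Phys. \textbf{15} (1960), 89--91.

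\bibitem{GMP} A.~Giuliani, V.~Mastropietro, M.~Porta, \emph{Universality of the Hall conductivity in interacting electron systems}, Commun. Math. Phys. \textbf{349} (2017), 1107--1161.

\bibitem{H} M.~B.~Hastings, \emph{The stability of free Fermi Hamiltonians}, J. Math. Phys. \textbf{60} (2019), 042201.

\bibitem{K} T.~Koma, \emph{Stability of the spectral gap for lattice fermions}, arXiv:2005.04548.

\bibitem{NP} I.~Nourdin, G.~Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.

\bibitem{OS} P.~Obernolte, M.~Salmhofer, \emph{Integrating Polchinski's equation by convergent binary tree expansions}, arXiv:2606.21644.

\bibitem{PS} W.~de Siqueira Pedra, M.~Salmhofer, \emph{Determinant bounds and the Matsubara UV problem of many-fermion systems}, Commun. Math. Phys. \textbf{282} (2008), 797--818.

\bibitem{Ru} D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.

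\bibitem{SW} M.~Salmhofer, C.~Wieczerkowski, \emph{Positivity and convergence in fermionic quantum field theory}, J. Stat. Phys. \textbf{99} (2000), 557--586.

\bibitem{Si} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{YCL} X.-H.~Yu, Z.~Chen, L.~Lin, \emph{Bath-assisted cooling without resets}, arXiv:2609.40328.

\end{thebibliography}

\end{document}
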